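\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
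\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{A counterexample to the Dense Orbit Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra has the dense orbit property if all irreducible components of its module varieties are orbit closures. Weyman conjectured that a triangular algebra is representation-finite whenever all of its quotients have this property. We disprove the conjecture. There are infinitely many minimal representation-infinite counterexamples, and there is a wild one with six vertices and a single zero relation. Over these algebras every component even contains a module without self-extensions. Next, we show that the dense orbit property does not pass to quotients. Finally, we prove a finiteness theorem for a class containing all of our examples: the second brick-Brauer--Thrall conjecture holds for triangular monomial algebras.
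\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of any characteristic. Algebras are finite-dimensional and given by quivers with relations, and modules are finite-dimensional left modules, which we identify with representations. An algebra is \emph{triangular} if its quiver has no oriented cycle, and \emph{monomial} if its ideal of relations is generated by paths. Section~\ref{sect:background} collects the background we need.

\subsection{Motivation and context}
A path algebra is representation-finite exactly when each of its representation spaces has a dense orbit. To look for a similar criterion in the presence of relations, Chindris, Kinser and Weyman \cite{CKW} introduced the following property of an algebra $A$.
\begin{description}
\item[DO property] every irreducible component of every module variety $\module(A,\dd)$ is the closure of a $\GL(\dd)$-orbit.
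\end{description}
They proved that it is equivalent to finite representation type for connected algebras with a preprojective component and for string algebras. Bleher, Chinburg and Huisgen-Zimmermann did the same for algebras with radical square zero \cite{BCH}. On the other hand, wild DO algebras were found in \cite{CKW}, and later by Bobi\'nski \cite{Bob} and by Kinser and Lara \cite{KLa}. These all have two vertices, a loop, and infinite global dimension. Oriented cycles were expected to be the only obstruction, and this is the content of Weyman's conjecture \cite[Conjecture~4.2]{CKW}.
\begin{description}
\item[Dense Orbit Conjecture] a triangular algebra $A$ is representation-finite if and only if $A/I$ is DO for every ideal $I$.
\end{description}
It suffices to consider minimal representation-infinite algebras, that is, representation-infinite algebras whose proper quotients are all representation-finite. The non-distributive ones and the string algebras were settled in \cite[\S4.2]{CKW}, leaving the algebras whose universal cover contains a tame concealed algebra of type $\widetilde D$ or $\widetilde E$. Two further questions were raised there. Are quotients of DO algebras again DO \cite[Question~4.5]{CKW}? Can a representation-infinite algebra have a module without self-extensions in every component \cite[\S2.2]{CKW}? Evidence for a positive answer to the first was given in \cite{KLa}.

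Some consequences of the DO property were already known to be compatible with wild type. Bongartz observed this for weak positivity of the Tits form \cite{Bon}. Ringel \cite{Rin} gave wild algebras of global dimension two which are \emph{Schur-representation-finite}, meaning that they have finitely many Schur modules (bricks) in each dimension.

\subsection{Summary of results}
Our main result is that the Dense Orbit Conjecture is false, and that its hypothesis does not even imply tameness (Theorems~\ref{thm:minimal} and~\ref{thm:wild}).

\begin{theoremnonum}
Let $\Gamma$ be the triangular algebra given by
\begin{equation}\label{eq:Gamma}
\vcenter{\hbox{\begin{tikzpicture}[>=latex]
\node (v1) at (0,0) {$v_1$};
\node (v2) at (1.5,0) {$v_2$};
\node (u) at (3,0) {$u$};
\node (a) at (4,1.1) {$a$};
\node (z) at (5,0) {$z$};
\node (w) at (6.5,0) {$w$};
\path[->] (v1) edge (v2) (v2) edge (u)
 (z) edge node[below] {$\alpha$} (u)
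 (u) edge node[above left] {$\beta$} (a)
 (z) edge (a) (z) edge (w);
\end{tikzpicture}}}
\qquad \beta\alpha=0.
\end{equation}
Then $\Gamma$ is wild, and $\Gamma/I$ is DO for every ideal $I$. Moreover, for each $n\geq 6$ there is a triangular, minimal representation-infinite DO algebra with $n$ vertices. Over $\Gamma$ and over each of these algebras, every irreducible component of every module variety contains a module $M$ with $\Ext^1(M,M)=0$.
\end{theoremnonum}

The last statement answers the second question above. The construction starts from a node, that is, a sink glued to a source. Kinser and L\H{o}rincz showed that this gluing has no effect on the DO property \cite{KLo}. We glue a tail together with the node. The representation type is still unchanged, but a general module now uses each step of the tail on only one of its two sides. A variant answers the first question (Theorem~\ref{thm:quotient}).

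\begin{theoremnonum}
There is a triangular monomial DO algebra with seven vertices which has a quotient that is not DO.
\end{theoremnonum}

It remains to ask what finiteness the DO property does imply. Mousavand conjectured that a DO algebra has only finitely many Schur modules \cite{Mou}. This would follow from the \emph{second brick-Brauer--Thrall conjecture} \cite{Mou,STV}, which predicts the same conclusion for every Schur-representation-finite algebra. The latter is known for special biserial algebras \cite{STV} and several other families; see the survey \cite{MP25}. Mousavand and Paquette recently reduced it to algebras whose $g$-vector fan contains all lattice points \cite{MP26}. Using their theorem, we prove both conjectures for arbitrary zero relations on an acyclic quiver (Theorem~\ref{thm:bricks}).

\begin{theoremnonum}
A triangular monomial algebra is Schur-representation-finite if and only if it has finitely many Schur modules up to isomorphism. In particular, a triangular monomial DO algebra has finitely many Schur modules.
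\end{theoremnonum}

\section{Background}\label{sect:background}
\subsection{Module varieties}
Let $A=KQ/I$. We compose paths from right to left and write $\hom$ for $\dim_K\Hom_A$. The variety $\module(A,\dd)$ consists of the tuples of matrices of format $\dd$ which satisfy $I$. Its orbits under $\GL(\dd)=\prod_{x\in Q_0}\GL(\dd(x))$ are the isomorphism classes of modules of dimension vector $\dd$.

We say that a class of modules is \emph{of finite type} if it is contained in $\add W$ for one module $W$. This is preserved by additive functors and by finite unions. We say that a class is \emph{dense} if its members form a dense subset of each $\module(A,\dd)$. A class of finite type meets $\module(A,\dd)$ in finitely many orbits, which gives the following criterion.

\begin{lemma}\label{lem:criterion}
If some dense class of $A$-modules is of finite type, then $A$ is DO. \qed
\end{lemma}

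We also need a well-known property of Euclidean quivers.

\begin{lemma}\label{lem:euclid}
Let $p$ be a path in an acyclic Euclidean quiver. The representations $X$ with $X(p)=0$ form a class of finite type.
\end{lemma}
\begin{proof}
Proper full subquivers are unions of Dynkin quivers, so we only have to count sincere indecomposables $X$. Then $p\colon x\to y$ has positive length, and it gives an exact sequence $0\to P_y\to P_x\to C\to 0$ with $P_x,P_y$ projective and $C$ indecomposable. Since $X(p)=0$, we have $\Hom(C,X)=X(x)\neq0$ and $\Ext^1(C,X)=X(y)\neq0$. By the Auslander--Reiten formula $\Hom(X,\tau C)\ne0$, so $X$ and $C$ lie in the same tube. As $X$ has a simple regular socle, $\dim X(x)=\hom(C,X)$ is at most the regular length of $C$. Only finitely many indecomposables in this tube satisfy such a bound.
\end{proof}

\subsection{Weights and torsion pairs}\label{sect:weights}
This subsection is used only in Section~\ref{sect:bricks}. Put $n=|Q_0|$. A \emph{weight} is a vector $\theta\in\RR^n$, and $\theta(X)=\sum_x\theta(x)\dim X(x)$. Let $\T_\theta$ (resp.\ $\overline{\T}_\theta$) consist of the modules all of whose nonzero quotients have positive (resp.\ non-negative) weight. Let $\F_\theta$ consist of the modules all of whose nonzero submodules have negative weight. Then $\Hom_A(\overline{\T}_\theta,\F_\theta)=0$. Inequalities between weights are meant in every coordinate. If $\eta\le\theta$, then $\T_\eta\subseteq\T_\theta$ and $\F_\theta\subseteq\F_\eta$.

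A map $f\colon P_1\to P_0$ of projective modules has an integral weight $g=\hom(P_0,-)-\hom(P_1,-)$. Put $M_f=\coker f$ and $N_f=\ker\nu f$, where $\nu$ is the Nakayama functor. Then
\begin{equation}\label{eq:AR}
g(X)=\hom(M_f,X)-\hom(X,N_f).
\end{equation}
The map $f$ is \emph{rigid} if $\Hom_A(M_f,N_f)=0$; equivalently, it is a two-term presilting complex. In this case \eqref{eq:AR} shows that $M_f\in\T_g$ and $N_f\in\F_g$. The weights of the direct summands of a rigid map span a cone. The union $\G(A)\subseteq\RR^n$ of these cones is the support of the \emph{$g$-vector fan}. We use four known facts.
\begin{enumerate}
\item[(G1)] $\G(A)$ is the union of the cones of those rigid maps $f_1\oplus\dots\oplus f_n$ for which the weights of the $f_i$ form a basis of $\ZZ^n$ \cite{AIR}. In particular, each lattice point of $\G(A)$ is the weight of a rigid map. We call a weight \emph{regular} if it lies in the interior of such a cone.
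\item[(G2)] Let $\eta$ be regular and let $f=f_1\oplus\dots\oplus f_n$ be the corresponding rigid map. Then $(\T_\eta,\F_\eta)$ is a torsion pair, $M_f$ is an Ext-projective object of $\T_\eta$, and $N_f$ is an Ext-injective object of $\F_\eta$ \cite{AIR,BST,Asa}. We write $t_\eta X$ for the torsion submodule of $X$.
\item[(G3)] $\G(A)=\RR^n$ if and only if $A$ has finitely many Schur modules \cite{Asa,DIJ}.
\item[(G4)] If $A$ is Schur-representation-finite, then $\ZZ^n\subseteq\G(A)$ \cite[Theorem~A]{MP26}.
\end{enumerate}

\section{General results on nodes with a tail}\label{sect:general}
Let $R$ be an acyclic quiver with a sink $u'$ and a source $u''\neq u'$, and assume that there is no path from $u''$ to $u'$. For $p,q\ge0$, let $R(p,q)$ be obtained from $R$ by attaching two tails
\[
v_1'\to\dots\to v_p'\to u',\qquad v_1''\to\dots\to v_q''\to u''.
\]
In this section $\alpha$ runs over the arrows of $R$ ending at $u'$, and $\beta$ over the arrows of $R$ starting at $u''$.

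\begin{definition}
Identify the two tails of $R(t,t)$, including their endpoints, to a single tail $v_1\to\dots\to v_t\to u$. The algebra $A(R,t)$ is given by the resulting quiver and all the relations $\beta\alpha=0$.
\end{definition}

The algebra $A=A(R,t)$ is triangular, and no relation involves an arrow of the tail. For $t=0$ the vertex $u$ is a node, and the next two statements reduce to the splitting of nodes due to Mart\'inez-Villa \cite{MV}.

A representation $X$ of $R(t,t)$ gives an $A$-module $FX$ with
\[
FX(u)=X(u')\oplus X(u''),\qquad FX(v_i)=X(v_i')\oplus X(v_i'').
\]
The arrows of the tail act diagonally, each $\alpha$ maps into $X(u')$, each $\beta$ vanishes on $X(u')$, and everything else is unchanged. Thus $F$ is restriction along an algebra homomorphism $A\to KR(t,t)$. A nonzero path of $A$ has one or two lifts to $R(t,t)$, and it annihilates $FX$ exactly when its lifts annihilate $X$.

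To go back, let $M$ be an $A$-module and let $V_i\subseteq M(u)$ be the image of $M(v_i)$. Then $V_1\subseteq\dots\subseteq V_t$. The relations say that
\[
U_-:=\sum_\alpha\im M(\alpha)\ \subseteq\ U_+:=\bigcap_\beta\ker M(\beta).
\]
For a subspace $U$ between $U_-$ and $U_+$, define a representation $M_U$ of $R(t,t)$ by
\begin{equation}\label{eq:unfold}
\begin{aligned}
M_U(u')&=U, & M_U(v_i')&=V_i':=V_i\cap U,\\
M_U(u'')&=M(u)/U,\qquad & M_U(v_i'')&=V_i'':=(V_i+U)/U.
\end{aligned}
\end{equation}
The tails act by inclusions, and the remaining spaces and maps are induced by those of $M$.

\begin{lemma}\label{lem:unfold}
We have $M\simeq F(M_U)\oplus M'$ with $M'$ supported on $\{v_1,\dots,v_t\}$. In particular, every $A$-module is isomorphic to some $FX$.
\end{lemma}
\begin{proof}
Decompose the restriction of $M$ to $v_1\to\dots\to v_t\to u$ into interval representations. The intervals which do not contain $u$ form a direct summand $M'$ of $M$. After removing it, we may assume that $M(v_i)=V_i$.

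Put $V_{t+1}=M(u)$, and choose successively $C_1\subseteq\dots\subseteq C_{t+1}$ with $V_i=(V_i\cap U)\oplus C_i$. This is possible because $C_{i-1}$ lies in $V_i$ and meets $U$ trivially. Each $M(\alpha)$ maps into $U$ and each $M(\beta)$ vanishes on $U$. Identifying $C_i$ with $(V_i+U)/U$ therefore gives $M\simeq F(M_U)$. The module $M'$ is also in the image of $F$, as one sees by placing it on either tail.
\end{proof}

The modules $M'$ are representations of a quiver of type $A$, so they form a class of finite type. We will disregard them whenever we check that a class is of finite type.

\begin{prop}\label{prop:type}
The algebra $A(R,t)$ is representation-finite if and only if $R(t,t)$ is. If $R(t,t)$ is wild, then so is $A(R,t)$.
\end{prop}
\begin{proof}
Let $X$ be an indecomposable representation of $R(t,t)$ which is not supported on one of the two tails (endpoints included). This excludes finitely many representations, none of which has self-extensions. By the first step of the preceding proof, the arrows of the tails act injectively on $X$. Moreover $X(u')=\sum_\alpha\im X(\alpha)$. Otherwise, since $u'$ is a sink, complements $C_i$ to this subspace would form a nonzero summand supported on the first tail.

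It follows that the additive functor $G\colon M\mapsto M_{U_-}$ satisfies $GFX\simeq X$. Since $F$ preserves total dimension and $G$ does not increase it, $FX$ is indecomposable, and it determines $X$. Together with Lemma~\ref{lem:unfold}, this proves the first claim.

If $R(t,t)$ is wild, take a fully faithful exact embedding of the category of finite-dimensional $K\langle x,y\rangle$-modules into its representations. Every indecomposable in the image has self-extensions, so it is not among the excluded ones. Composing with $F$ gives a representation embedding into the category of $A$-modules.
\end{proof}

So the representation type is governed by $R(t,t)$. General modules are governed by smaller quivers. Call subspaces $V,U$ of a vector space $E$ \emph{transversal} if $V\cap U=0$ or $V+U=E$. For any $V$ and $U$, the subspaces $gV$ and $U$ are transversal for all $g$ in a dense open subset of $\GL(E)$.

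For $g\in\GL(M(u))$, let $M^g$ be obtained from $M$ by composing the map $M(v_t)\to M(u)$ with $g$. This is an $A$-module with the same $U_-$ and $U_+$, and with $gV_i$ in place of $V_i$. If $O$ is a dense subset of a closed subgroup of $\GL(M(u))$, then $M$ lies in the closure of $\{M^g\mid g\in O\}$.

\begin{theorem}\label{thm:general}
Assume that $R(p,q)$ is a Dynkin quiver whenever $p+q=t$. Then $A=A(R,t)$ is DO, and every irreducible component of every $\module(A,\dd)$ contains a module without self-extensions.
\end{theorem}
\begin{proof}
Consider the modules $M$ for which every $V_i$ is transversal to $U=U_-$. By the remarks above, they form a dense class. For such an $M$, put $V_0=0$ and let $q\le t$ be maximal with $V_q\cap U=0$. Then
\[
V_i'=0\quad\text{for } i\le q,\qquad V_i''=M(u)/U\quad\text{for } i>q.
\]
Hence $M_U$ is obtained from a representation of $R(t-q,q)$ by inserting zero spaces in the first tail and identity maps in the second. This is an additive functor, so Gabriel's theorem and Lemma~\ref{lem:unfold} show that our class is of finite type. By Lemma~\ref{lem:criterion}, $A$ is DO.

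Collect the matrices $M(\alpha)$ into a block row $a$ and the matrices $M(\beta)$ into a block column $b$. The module scheme of $A$ is the product of an affine space and the scheme defined by $ba=0$. The latter is a scheme of complexes, so it is reduced \cite{DS}. An orbit which is dense in a component is open in $\module(A,\dd)$, and is therefore an open subscheme of the module scheme. By Voigt's lemma \cite[II.3.5]{Voi}, its points satisfy $\Ext^1_A(M,M)=0$.
\end{proof}

From now on, we say that $M_U$ \emph{comes from} a quiver if it is obtained from a representation of that quiver by a fixed additive functor, as in this proof.

\section{Representation-infinite triangular DO algebras}\label{sect:examples}
\subsection{Minimal counterexamples}
For $m\ge2$, let $R_m$ be the quiver
\[
w'\longrightarrow u'\longleftarrow a_1\longrightarrow\cdots\longrightarrow a_m\longleftarrow u''\longrightarrow w''.
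\]
The algebra $\Lambda_m=A(R_m,1)$ has $m+4$ vertices and the following presentation.
\begin{equation}\label{eq:Lambda}
\vcenter{\hbox{\begin{tikzpicture}[>=latex]
\node (u) at (0,0) {$u$};
\node (v) at (0,1.2) {$v_1$};
\node (w1) at (-1.9,0) {$w'$};
\node (w2) at (1.9,0) {$w''$};
\node (a1) at (-1.6,-1.4) {$a_1$};
\node (d) at (0,-1.4) {$\cdots$};
\node (am) at (1.6,-1.4) {$a_m$};
\path[->] (v) edge (u)
 (w1) edge node[above] {$\alpha_2$} (u)
 (u) edge node[above] {$\beta_2$} (w2)
 (a1) edge node[left] {$\alpha_1$} (u)
 (u) edge node[right] {$\beta_1$} (am)
 (a1) edge (d) (d) edge (am);
\end{tikzpicture}}}
\qquad \beta_j\alpha_i=0\quad(i,j=1,2).
\end{equation}

\begin{theorem}\label{thm:minimal}
The triangular algebra $\Lambda_m$ is minimal representation-infinite and DO, so it is a counterexample to the Dense Orbit Conjecture. Every irreducible component of its module varieties contains a module without self-extensions.
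\end{theorem}
\begin{proof}
Both $R_m(1,0)$ and $R_m(0,1)$ are of type $D_{m+5}$, so Theorem~\ref{thm:general} applies. The quiver $R_m(1,1)$ is of type $\widetilde D_{m+5}$, so $\Lambda_m$ is representation-infinite by Proposition~\ref{prop:type}.

Between any two vertices of $\Lambda_m$ there is at most one nonzero path. Hence a nonzero ideal $I$ contains a nonzero path; let $p$ be a lift of it to $R_m(1,1)$. By Lemma~\ref{lem:unfold}, every $\Lambda_m/I$-module has the form $FX$ with $X(p)=0$. By Lemma~\ref{lem:euclid}, $\Lambda_m/I$ is representation-finite, and in particular DO.
\end{proof}

\begin{example}
Let $m=2$. The image under $F$ of the homogeneous family of $\widetilde D_7$ has dimension $4$ at $u$, dimension $2$ at $v_1,a_1,a_2$, and dimension $1$ at $w',w''$. In these modules $U_-=U_+$ and $V_1$ are two planes in $K^4$ which meet in a line. Two general planes are complementary. So the family does not fill its component, and it lies in the boundary of the dense orbit.
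\end{example}

\subsection{A wild counterexample}
The algebra $\Gamma$ of \eqref{eq:Gamma} is $A(R,2)$, where $R$ has the four arrows
\[
z\to w,\qquad z\to u',\qquad z\to a,\qquad u''\to a.
\]

\begin{theorem}\label{thm:wild}
The algebra $\Gamma$ is wild, and all of its quotients are DO. Every irreducible component of its module varieties contains a module without self-extensions.
\end{theorem}
\begin{proof}
The quiver $R(p,q)$ is a star with center $z$, whose arms have $1$, $p+1$ and $q+2$ vertices. Thus $R(0,2)$, $R(1,1)$ and $R(2,0)$ are of types $D_7$, $E_7$ and $E_7$, and Theorem~\ref{thm:general} applies to $\Gamma$. The quiver $R(2,2)$ properly contains $R(2,1)$, which is of type $\widetilde E_7$. So $\Gamma$ is wild by Proposition~\ref{prop:type}.

Let $I$ be a nonzero ideal. There is again at most one nonzero path between any two vertices, so $I$ is spanned by paths. It therefore contains a maximal nonzero path: either an arrow starting at $z$, or the path $\pi\colon v_1\to v_2\to u\to a$. Deleting from $R(2,2)$ an arrow starting at $z$ leaves a union of quivers of type $A$. So if $I$ contains such an arrow, then $\Gamma/I$ is representation-finite.

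Assume now that $I$ contains no such arrow. Then $\pi\in I$. For a $\Gamma/I$-module $M$, take $U=U_+=\ker M(\beta)$. We have $V_1\subseteq U$, so $V_1''=0$.

If $I\ne(\pi)$, then $I$ contains one of the paths $v_1\to v_2\to u$ and $v_2\to u\to a$. In the first case $V_1=0$, and $M_U$ comes from $R(1,1)$. In the second $V_2''=0$, and $M_U$ comes from $R(2,0)$. In both cases $\Gamma/I$ is representation-finite.

Finally, let $I=(\pi)$. If $g$ fixes $V_1$ pointwise, then $M^g$ is still annihilated by $\pi$. Such $g$ form a connected group which maps onto $\GL(M(u)/V_1)$. Hence the $\Gamma/I$-modules for which $V_2/V_1$ and $U/V_1$ are transversal form a dense class. For these, either $V_2'=V_1'$ and $M_U$ comes from $R(1,1)$, or $V_2''=M(u)/U$ and $M_U$ comes from $R(2,0)$. By Lemma~\ref{lem:criterion}, $\Gamma/I$ is DO.
\end{proof}

The quotient $\Gamma/(\pi)$ still carries the representations of $R(2,1)$, so it is minimal representation-infinite. Thus the conjecture fails in type $\widetilde E$ as well as in type $\widetilde D$.

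\subsection{Quotients of DO algebras}
Take the quiver $R_2$ of Theorem~\ref{thm:minimal}, now with a tail of length two. The algebra $A(R_2,2)$ is given by \eqref{eq:Lambda} with $m=2$ and with the tail replaced by $v_1\to v_2\to u$. Let $\rho$ be the path $v_1\to v_2\to u$, and put
\[
\Sigma=A(R_2,2)/(\beta_2\rho),\qquad \overline\Sigma=\Sigma/(\beta_1\rho).
\]

\begin{theorem}\label{thm:quotient}
The algebra $\Sigma$ is DO, but its quotient $\overline\Sigma$ is not.
\end{theorem}
\begin{proof}
Let $M$ be a $\Sigma$-module, and put $U=U_-$ and $L=\ker M(\beta_2)$. Both $U$ and $V_1$ lie in $L$. First replace $M$ by $M^g$ with $g$ general in the stabilizer of $L$. This makes $V_1$ and $U$ transversal in $L$. Then do the same with $g$ general among the elements fixing $V_1$ pointwise. This makes $V_2/V_1$ and $(U+V_1)/V_1$ transversal in $M(u)/V_1$. Both steps preserve the relation $\beta_2\rho=0$. We obtain a dense class of $\Sigma$-modules, each satisfying one condition in each of the two rows below:
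\[
\begin{array}{llcll}
\text{(a)} & V_1'=0 & \text{ or } & \text{(a$'$)} & V_1''=L/U,\\[2pt]
\text{(b)} & V_2'=V_1' & \text{ or } & \text{(b$'$)} & V_2''=M(u)/U.
\end{array}
\]
We check that in each of the four cases the representations $X=M_U$ form a class of finite type. Note that $L/U=\ker X(\beta_2)$.
\begin{itemize}
\item If (a) and (b) hold, then $X$ vanishes at $v_1'$ and $v_2'$. So it comes from $R_2(0,2)$, of type $E_8$.
\item If (a) and (b$'$) hold, then only the subspaces $V_2'$ and $V_1''$ matter, and $V_1''\subseteq\ker X(\beta_2)$. So $X$ comes from a representation of the Euclidean quiver $R_2(1,1)$ annihilated by the path $v_1''\to u''\to w''$, and Lemma~\ref{lem:euclid} applies.
\item If (a$'$) and (b) hold, then after splitting off simple summands at $w''$, the map $X(\beta_2)$ is the cokernel of $X(v_1'')\to X(u'')$. Also $V_1'=V_2'$. So $X$ comes from $R_2(1,2)$ with the vertex $w''$ deleted, which is of type $D_8$.
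\item If (a$'$) and (b$'$) hold, then the second flag is $\ker X(\beta_2)\subseteq X(u'')$. So $X$ comes from $R_2(2,0)$, of type $E_8$.
\end{itemize}
By Lemmas~\ref{lem:criterion} and~\ref{lem:unfold}, $\Sigma$ is DO.

For $\overline\Sigma$, consider the dimension vector
\[
\dd(u)=4,\qquad \dd(a_1)=\dd(a_2)=\dd(v_2)=2,\qquad \dd(w')=\dd(w'')=\dd(v_1)=1.
\]
Let $\gamma$ be the arrow $a_1\to a_2$, and denote maps by the names of their arrows. Let $O\subseteq\module(\overline\Sigma,\dd)$ be the open set where $\alpha_1,\beta_1,\gamma$ have rank two and $\alpha_2$, $\beta_2$, $V_1$, $\beta_1(V_2)$ are nonzero. On $O$ we have $\im\alpha_1=\ker\beta_1$. This plane contains the lines $\im\alpha_2$ and $V_1$, and it lies in the hyperplane $\ker\beta_2$. Also $\beta_1(V_2)$ is a line, because $\dim V_2\le2$ and $\beta_1(V_1)=0$. We get four lines in $M(a_1)=K^2$:
\[
\alpha_1^{-1}(\im\alpha_2),\qquad \alpha_1^{-1}(V_1),\qquad \gamma^{-1}\beta_1(\ker\beta_2),\qquad \gamma^{-1}\beta_1(V_2).
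\]
Any lines $\ell_1,\dots,\ell_4$ occur. Indeed, take $M(u)=K^2\oplus K^2$, let $\alpha_1$ be the first inclusion, $\beta_1$ the second projection and $\gamma$ the identity, and choose
\[
\im\alpha_2=\ell_1\oplus0,\quad V_1=\ell_2\oplus0,\quad \ker\beta_2=K^2\oplus\ell_3,\quad V_2=\ell_2\oplus\ell_4.
\]
On the open subset of $O$ where the four lines are distinct, their cross-ratio is a $\GL(\dd)$-invariant regular function with infinitely many values. If every component had a dense orbit, such a function would take only finitely many values. So $\overline\Sigma$ is not DO.
\end{proof}

\section{Schur-representation-finite monomial algebras}\label{sect:bricks}
All algebras of Section~\ref{sect:examples} are triangular and monomial. In this section we show that, in this class, dense orbits do bound the number of Schur modules. Oriented cycles may be allowed as long as they vanish in the algebra.

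\begin{theorem}\label{thm:bricks}
Let $A$ be a monomial algebra with $e_xAe_x=K$ for every vertex $x$. If $A$ is Schur-representation-finite, then it has only finitely many Schur modules up to isomorphism. This applies in particular when $A$ is DO.
\end{theorem}

The proof passes through the following condition, which says that $A$ is a $0$-Igusa--Todorov algebra in the sense of Wei \cite{Wei}.
\begin{enumerate}
\item[(IT)] There is a module $W$ such that every module $Y$ fits into an exact sequence $0\to W_1\to W_0\to Y\to0$ with $W_0,W_1\in\add W$.
\end{enumerate}

\subsection{Resolutions of finite type}

\begin{prop}\label{prop:IT}
A Schur-representation-finite monomial algebra with $e_xAe_x=K$ for all $x$ satisfies \textup{(IT)}.
\end{prop}
\begin{proof}
Let $\mathcal P_x$ be the set of nonzero paths of positive length starting at $x$, ordered by $p\le qp$. A representation of this poset is a vector space $S$ with subspaces $S_p$ such that $S_p\subseteq S_{p'}$ for $p\le p'$. Put $S_{e_x}=0$ and
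\[
\Phi_x(S)=\bigoplus_{p\in\mathcal P_x\cup\{e_x\}}S/S_p.
\]
Place the summand $S/S_p$ at the head of $p$. Let an arrow $\gamma$ act on it by the projection to $S/S_{\gamma p}$ if $\gamma p\neq0$, and by zero otherwise. Since $A$ is monomial, $\Phi_x(S)$ is an $A$-module. Since $e_xAe_x=K$, its space at $x$ is $S$. This space generates the module, and the kernel of $p$ on it is $S_p$. Therefore the functor $\Phi_x$ is fully faithful.

We claim that $\mathcal P_x$ has finitely many indecomposable representations. If not, Kleiner's theorem \cite{Kle} gives a full subposet $\mathcal C$ of one of the forms
\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).
\]
The last is impossible, because the elements below a given path form a chain. The others are the disjoint unions of chains given by the arms of $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$. The homogeneous families of these quivers give infinitely many representations of $\mathcal C$ with $\dim S\le6$ and only scalar endomorphisms. Extend them to $\mathcal P_x$ by $S_p=\sum_{c\in\mathcal C,\,c\le p}S_c$; this does not change the morphisms. Applying $\Phi_x$ gives infinitely many Schur modules of bounded dimension, a contradiction. So there is a module $W$ such that $\add W$ contains the images of all the $\Phi_x$.

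Now let $Y$ be a module. Regard any subspace $S\subseteq Y(x)$ as a representation of $\mathcal P_x$ by setting $S_p=S\cap\ker Y(p)$, so that $S/S_p=pS$. Put
\[
W_0=\bigoplus_{x}\Phi_x(Y(x))=\bigoplus_p pY,\qquad
W_1=\bigoplus_{\gamma\colon x\to y}\Phi_y(\gamma Y)=\bigoplus_{(p,\gamma)}p\gamma Y.
\]
Here $p$ runs over the nonzero paths, trivial ones included, and $\gamma$ over the arrows. For $s\in pY$, write $s_p$ for the corresponding element of $W_0$. Define $\varepsilon\colon W_0\to Y$ by $s_p\mapsto s$, and define $\partial\colon W_1\to W_0$ on the summand $p\gamma Y$ by $s\mapsto s_{p\gamma}-s_p$. Both maps are $A$-linear, and $\varepsilon\partial=0$. Each path of positive length is uniquely of the form $p\gamma$. Ordering the summands by length, we see that $\partial$ is injective and that its image is complementary to the sum of the summands indexed by trivial paths. That sum is mapped isomorphically onto $Y$ by $\varepsilon$. So $0\to W_1\to W_0\to Y\to0$ is exact.
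\end{proof}

\subsection{From rational weights to real weights}
Given a real weight $\theta$, we will use (IT) to construct a rational quadratic form which controls the rigid maps with weights near $\theta$. For a related criterion, in terms of the growth of endomorphism rings of $\tau$-rigid modules, see the discussion of $\tau$-convergence in \cite[\S1]{MP26}.

\begin{prop}\label{prop:fan}
If $A$ satisfies \textup{(IT)} and $\ZZ^n\subseteq\G(A)$, then $\G(A)=\RR^n$.
\end{prop}
\begin{proof}
\emph{Step 1: a form of finite rank.}
Let $W^1,\dots,W^r$ be the distinct indecomposable summands of $W$, and fix a sequence as in (IT) for each module $Y$. Let $w_k(Y)$ be the multiplicity of $W^k$ in $W_0$ minus its multiplicity in $W_1$, and put
\[
[Y]=\bigl((w_k(Y))_k,\ (\hom(W^k,Y))_k,\ \ddim Y\bigr)\in\QQ^r\oplus\QQ^r\oplus\QQ^n.
\]
We evaluate weights on such vectors through the last component. Let $\chi(y,z)$ be the scalar product of the first component of $y$ with the second component of $z$. Then $\chi$ is bilinear and $\chi([Y],[Z])=\hom(W_0,Z)-\hom(W_1,Z)$. Hence
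\begin{equation}\label{eq:chi}
\chi([Y],[Z])=\hom(Y,Z)\qquad\text{whenever }\Ext^1_A(Y,Z)=0.
\end{equation}

\emph{Step 2: windows.}
Fix $\theta\in\RR^n$. A \emph{window} is a pair $(\eta,\zeta)$ of regular weights with $\eta<\theta<\zeta$. Regular weights are dense by (G1) and the hypothesis, so windows exist arbitrarily close to $\theta$. Given a window, put $\HH=\F_\eta\cap\T_\zeta$. Let $f_1\oplus\dots\oplus f_n$ and $f_1'\oplus\dots\oplus f_n'$ be the rigid maps belonging to $\zeta$ and $\eta$. Let $g_i$ and $h_j$ be the weights of $f_i$ and $f_j'$. By (G2), the modules
\[
Y_i=M_{f_i}/t_\eta M_{f_i},\qquad Z_j=t_\zeta N_{f_j'}
\]
lie in $\HH$. Let $X\in\HH$. The spaces $\Hom_A(t_\eta M_{f_i},X)$, $\Ext^1_A(M_{f_i},X)$ and $\Hom_A(X,N_{f_i})$ vanish. Thus $\Ext^1_A(Y_i,X)=0$, and $\hom(Y_i,X)=\hom(M_{f_i},X)=g_i(X)$ by \eqref{eq:AR}. The dual argument applies to $Z_j$. With \eqref{eq:chi} we obtain, for all $X\in\HH$,
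\begin{equation}\label{eq:represent}
\begin{aligned}
\chi([Y_i],[X])&=\hom(Y_i,X)=g_i(X),\\
\chi([X],[Z_j])&=\hom(X,Z_j)=-h_j(X).
\end{aligned}
\end{equation}

Choose a window $(\eta_0,\zeta_0)$ for which the span $L$ of $\{[X]\mid X\in\HH\}$ has the least possible dimension, and mark its data with a superscript $0$. From now on we consider only windows with $\eta_0\le\eta$ and $\zeta\le\zeta_0$. They satisfy $\HH\subseteq\HH^0$, so they all have the same span $L$.

\emph{Step 3: one bilinear form serves all windows.}
The $h_j^0$ form a basis of $\ZZ^n$, so there is a rational bilinear form $b$ on $\RR^n$ with $b(h_j^0,g)=-g(Z_j^0)$ for all $j$ and $g$. We claim that for every window
\begin{equation}\label{eq:b}
b(h_j,g)=-g(Z_j)\qquad\text{for all $j$ and $g$.}
\end{equation}
Write $h_j=\sum_kc_kh_k^0$, and put $z=[Z_j]-\sum_kc_k[Z_k^0]\in L$. The second line of \eqref{eq:represent}, used for both windows, gives $\chi(L,z)=0$. The first line then gives $g_i(z)=\chi([Y_i],z)=0$ for all $i$. Since the $g_i$ form a basis, $\ddim Z_j=\sum_kc_k\ddim Z_k^0$. This proves \eqref{eq:b}.

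Fix $\eta$ and let $\zeta$ tend to $\theta$. By \eqref{eq:b}, the submodules $t_\zeta N_{f'_j}\subseteq t_{\zeta_0}N_{f'_j}$ have the same dimension vector, so they are equal. Thus $Z_j$ does not depend on $\zeta$, and in the limit
\begin{equation}\label{eq:limit}
Z_j\in\overline{\T}_\theta.
\end{equation}
In particular $b(h_j,\theta)\le0$. As $\eta$ is a positive combination of the $h_j$, we get $b(\eta,\theta)\le0$. Letting $\eta$ tend to $\theta$ gives $b(\theta,\theta)\le0$.

\emph{Step 4: rational weights near $\theta$.}
Let $E\subseteq\RR^n$ be the smallest rational subspace containing $\theta$. The conditions $Z_j^0\in\overline{\T}_g$ amount to finitely many rational linear inequalities in $g$. They hold at $\theta$ by \eqref{eq:limit}, and each is either strict at $\theta$ or an equality on all of $E$. So $\theta$ has an open neighborhood $O$ in $E$ such that every $g\in O$ satisfies these conditions, as well as $\eta_0<g<\zeta_0$.

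Let $g\in O$ be rational. By hypothesis and (G1), some positive multiple $cg$ is the weight of a rigid map $f$. Then $M_f\in\T_g\subseteq\T_{\zeta_0}$ and $N_f\in\F_g\subseteq\F_{\eta_0}$. Therefore $Y=M_f/t_{\eta_0}M_f$ lies in $\HH^0$, and $\Hom_A(Z_j^0,N_f)=0$. Using \eqref{eq:represent} and \eqref{eq:AR}, we find
\[
-h_j^0(Y)=\hom(Y,Z_j^0)=\hom(M_f,Z_j^0)=c\,g(Z_j^0)=-c\,b(h_j^0,g).
\]
By linearity, $g(Y)=c\,b(g,g)$. Since $Y$ is a quotient of $M_f\in\T_g$, it follows that $b(g,g)\ge0$, with equality only if $Y=0$.

The quadratic form $g\mapsto b(g,g)$ on $E$ is thus non-negative on $O$, and by Step~3 it vanishes at $\theta$. So it has a local minimum at $\theta$, and $\theta$ belongs to its radical. The radical is a rational subspace, so it is all of $E$. We conclude that $Y=0$, that is, $M_f\in\T_{\eta_0}$, for every rational $g\in O$.

Choose finitely many rational points of $O$ whose convex hull contains $\theta$, and let $\tilde f$ be the direct sum of the corresponding rigid maps. Then $M_{\tilde f}\in\T_{\eta_0}$ and $N_{\tilde f}\in\F_{\eta_0}$, so $\tilde f$ is rigid. Its cone contains $\theta$, and therefore $\theta\in\G(A)$.
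\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bricks}]
By Proposition~\ref{prop:IT} and (G4), the algebra $A$ satisfies the hypotheses of Proposition~\ref{prop:fan}. So it has finitely many Schur modules by (G3). For the last statement, a Schur module has an orbit of the largest possible dimension. Over a DO algebra this orbit must be dense in a component, so DO algebras are Schur-representation-finite \cite[Lemma~3.2]{CKW}.
\end{proof}

\subsection{Open questions}
Proposition~\ref{prop:fan} holds for any algebra satisfying (IT), but our proof of Proposition~\ref{prop:IT} does not extend to commutativity relations.

\begin{question}
Does every Schur-representation-finite triangular algebra satisfy (IT)?
\end{question}

A positive answer would prove the second brick-Brauer--Thrall conjecture for all triangular algebras. Finally, Kinser and Lara \cite{KLa} conjecture that a DO algebra has only finitely many indecomposable modules with open orbits. All of our DO algebras have a dense class of finite type, so they satisfy this conjecture. We do not know whether it holds in general, even for triangular monomial algebras.

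\begin{thebibliography}{CKW15}

\bibitem[AIR14]{AIR}
T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[Asa21]{Asa}
S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[BCH15]{BCH}
F.~M. Bleher, T.~Chinburg and B.~Huisgen-Zimmermann, \emph{The geometry of finite dimensional algebras with vanishing radical square}, J. Algebra \textbf{425} (2015), 146--178.

\bibitem[Bob21]{Bob}
G.~Bobi\'nski, \emph{Algebras with irreducible module varieties III: Birkhoff varieties}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Bon83]{Bon}
K.~Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) \textbf{28} (1983), 461--469.

\bibitem[BST19]{BST}
T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

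\bibitem[CKW15]{CKW}
C.~Chindris, R.~Kinser and J.~Weyman, \emph{Module varieties and representation type of finite-dimensional algebras}, Int. Math. Res. Not. IMRN (2015), 631--650; arXiv:1201.6422.

\bibitem[DIJ19]{DIJ}
L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), 852--892.

\bibitem[DS81]{DS}
C.~De~Concini and E.~Strickland, \emph{On the variety of complexes}, Adv. Math. \textbf{41} (1981), 57--77.

\bibitem[KL18]{KLo}
R.~Kinser and A.~C. L\H{o}rincz, \emph{Representation varieties of algebras with nodes}, arXiv:1810.10997.

\bibitem[KL22]{KLa}
R.~Kinser and D.~Lara, \emph{On algebras of finite general representation type}, arXiv:2204.02847.

\bibitem[Kle72]{Kle}
M.~M. Kleiner, \emph{Partially ordered sets of finite type}, Zap. Nauchn. Sem. LOMI \textbf{28} (1972), 32--41.

\bibitem[Mou19]{Mou}
K.~Mousavand, \emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties}, arXiv:1910.02251.

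\bibitem[MP25]{MP25}
K.~Mousavand and C.~Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

\bibitem[MP26]{MP26}
K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[MV80]{MV}
R.~Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, in: Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980.

\bibitem[Rin13]{Rin}
C.~M. Ringel, \emph{Wild algebras: two examples}, arXiv:1307.6509.

\bibitem[STV21]{STV}
S.~Schroll, H.~Treffinger and Y.~Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. \textbf{299} (2021), 2405--2417.

\bibitem[Voi77]{Voi}
D.~Voigt, \emph{Induzierte Darstellungen in der Theorie der endlichen, algebraischen Gruppen}, Lecture Notes in Math. \textbf{592}, Springer, 1977.

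\bibitem[Wei09]{Wei}
J.~Wei, \emph{Finitistic dimension and Igusa--Todorov algebras}, Adv. Math. \textbf{222} (2009), 2215--2226.

\end{thebibliography}

\end{document}
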